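\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Continuity equations with product and Gibbs reference measures]{Well-posedness of continuity equations in infinite dimensions with product and Gibbs reference measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnikov and R\"ockner solved the equation $\dot\rho+\dv_\nu(\rho b)=0$ on $\R^\infty$ for a class of measures $\nu$ whose logarithmic derivatives have all moments. They proved uniqueness for special product measures and for uniformly log-concave Gibbs measures. We prove uniqueness in $L^{p/(p-1)}(\nu)$ for \emph{every} product of locally absolutely continuous densities, under the assumptions familiar from the Gaussian case:
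$$\|b\|,\ \|Db\|_{HS},\ \dv_\nu b\in L^p(\nu),\qquad 1<p<\infty .$$
No convexity, moment or uniformity condition is imposed on the factors. The result extends to finite-range Gibbs measures with arbitrary locally absolutely continuous self-potentials. It fails for products of two-dimensional measures, even under all hypotheses of the Kolesnikov--R\"ockner existence theorem, and it fails without the condition on the divergence. Existence requires no assumption on $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the continuity equation
\begin{equation}\label{eq}
\dot\rho+\dv_\nu(\rho\, b)=0,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
where $\nu$ is a Borel probability measure on $\R^\infty$ and $b=(b_i):\R^\infty\to\R^\infty$. The unknown is the density, relative to $\nu$, of a measure carried along the curves $\dot X=b(X)$. In infinite dimensions $\nu$ has to be chosen to fit $b$, so one wants a theory that asks as little of $\nu$ as possible.

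For the standard Gaussian measure, Ambrosio and Figalli \cite{AF} extended the DiPerna--Lions theory \cite{DL}. Their results give uniqueness of solutions bounded in $L^{p^*}(\nu)$, $p^*=p/(p-1)$, provided that
\begin{equation}\label{H}\tag{$H_p$}
\|b\|,\quad \|Db\|_{HS},\quad \dv_\nu b\quad\text{belong to } L^p(\nu).
\end{equation}

Kolesnikov and R\"ockner \cite{KR} treated non-Gaussian measures by transporting them to the Gaussian one. Their existence result \cite[Theorem 5.1]{KR} assumes that the logarithmic derivatives $\beta_i$ of $\nu$ have all moments, and that all negative powers of the marginal densities are locally integrable. Their uniqueness results need much more. For a product of densities $e^{-w_i}$, \cite[Theorem 7.2]{KR} requires $p\le2$, a lower bound for $tw_i'(t)$, a moment bound for $\beta_i$ uniform in $i$, and, in addition to \eqref{H},
$$\sum_i\|b_i\|_{L^{pq}(\nu)}^p+\sum_{i\ne j}\|\partial_jb_i\|_{L^{pq}(\nu)}^p<\infty\quad\text{for some } q>1 .$$
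For Gibbs measures, \cite[Theorem 7.6]{KR} requires uniform log-concavity.

Ambrosio and Trevisan \cite{AT} later developed an abstract theory that covers log-concave measures. For fields with unbounded deformation it needs $L^r$ gradient estimates, $r>2$, for a diffusion semigroup, and these are derived from a lower curvature bound. In the product case this bound reads $\inf_{i,t}w_i''(t)>-\infty$. Da Prato, Flandoli and R\"ockner proved uniqueness for Gaussian measures on Hilbert spaces \cite{DFR1} and for invariant measures of dissipative reaction--diffusion equations \cite{DFR2}. The second paper also has an existence theorem for exponentially integrable $\beta_i$. See \cite{Tr} for BV fields on Wiener space and \cite{ABT} for quantitative estimates.

Two questions remain. Is \eqref{H} sufficient for uniqueness for all product measures? Is it sufficient for all measures in the existence theorem of \cite{KR}? We show that the first answer is yes and the second is no. Our results are as follows, with $1<p<\infty$.

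\begin{itemize}
\item[1)] If $\nu$ is any product of locally absolutely continuous densities on $\R$, then \eqref{H} implies uniqueness in $L^1([0,T];L^{p^*}(\nu))$, also among signed solutions (Theorem \ref{prod}). This is the main result.
\item[2)] The same holds for finite-range Gibbs measures with arbitrary locally absolutely continuous self-potentials, at any temperature and in any phase. If the mixed derivatives of the interaction are unbounded, a corresponding weight is put on $\|b\|$ (Theorem \ref{gibbs}).
\item[3)] Statement 1) is false for products of smooth positive densities on $\R^2$. It is also false if the divergence is omitted from \eqref{H} (Theorem \ref{counter}).
\item[4)] The existence theorem of \cite{KR} holds for every $\nu$, with an optimal exponent of integrability (Theorem \ref{exist}). Combined with 1) and 2), it gives existence and uniqueness of the flow (Theorem \ref{flow}), which was left open in \cite[Section 8]{KR}.
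\end{itemize}
We do not treat $p=1$, and we use all of $Db$, whereas its symmetric part suffices in \cite{AF,AT}.

The key estimate holds for all the product measures in 1), with a constant depending only on $p$:
$$\Bigl\|\Bigl(\sum_i\beta_i^2b_i^2\Bigr)^{1/2}\Bigr\|_{p}\le C_p\bigl(\|b\|_p+\|Db\|_p+\|\dv_\nu b\|_p\bigr).$$
As in \cite{KR}, we use monotone mappings onto Gaussian measures. The derivative of such a mapping cannot be controlled for a general $\nu$. We therefore first condition $\nu$ on a noisy observation of the point, made at the scale on which the density changes by a bounded factor. The mappings of the conditional measures then satisfy universal bounds.

Several ideas are borrowed. Conditioning on a Gaussian observation is known from stochastic localization \cite{El}. Our local scale is modelled on the auxiliary function in the Fefferman--Phong inequality \cite{Sh}. The use of Kantorovich--Rubinstein norms to prove uniqueness is due to Seis \cite{Se}, and Lemma \ref{two} is a one-scale substitute for the Lusin--Lipschitz estimate of \cite{ABT}. Interactions are removed by a Hubbard--Stratonovich transformation, as in \cite{BB}. The counterexamples combine a cascade from small scales, as in \cite{De}, with the discrete Tsirelson equation \cite{Yo}.

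The paper is arranged as follows. Sections 2--4 contain the estimates. Section 5 explains how solutions pass to conditional measures. Existence is proved in Section 6 and uniqueness in Section 7. Section 8 contains the counterexamples and Section 9 treats flows.

\smallskip
{\bf Notations:} We fix $1<p<\infty$. The symbol $\|\cdot\|$ is the $l^2$-norm of a vector or the Hilbert--Schmidt norm of a matrix, and $\|\cdot\|_p$ is the $L^p$-norm of this quantity. We write $P_nx=(x_1,\dots,x_n)$, and $\E_n$ is the conditional expectation given $P_n$. The standard Gaussian measure is $\gamma$, its one-dimensional density is $\phi$, and $\xi=(\xi_k)$ has law $\gamma$ and is independent of the other data. By the Jensen and Minkowski inequalities,
\begin{equation}\label{w}
\E\Bigl(\sum_k w_k^2a_k^2\Bigr)^{p/2}\le \|a\|^p\,\sup_k\|w_k\|_{\max(p,2)}^p
\end{equation}
for numbers $a_k$ and random variables $w_k$.

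Let $\mathcal C$ be the span of the functions $\varphi\circ P_n$, $\varphi\in C_0^\infty(\R^n)$. The divergence is defined by $\int\langle b,\nabla\varphi\rangle d\nu=-\int\varphi\dv_\nu b\,d\nu$ for $\varphi\in\mathcal C$. Let $b_i\in L^p(\nu)$ for all $i$. A \emph{solution} of \eqref{eq} on $[0,T]$ is a measurable $\rho$ with $\rho_t\in L^1(\nu)$ and $\int_0^T\|\rho_t\|_{p^*}dt<\infty$, such that
$$\int\varphi\rho_t\,d\nu=\int\varphi\rho_0\,d\nu+\int_0^t\!\!\int\langle b,\nabla\varphi\rangle\rho_s\,d\nu\,ds,\qquad \varphi\in\mathcal C,\ t\in[0,T].$$

Whenever $Db$ is used, the conditional measures of $\nu$ on lines in the $j$-th direction have continuous densities, positive exactly on an open set $U_j\subset\R$. Then $\partial_jb_i$ is the derivative of a version of $b_i$ that is locally absolutely continuous on $U_j$ along almost every such line. Sobolev derivatives in the sense of \cite{KR} have this property.

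\section{The Gaussian case}

In this section norms refer to $\mu=\bigotimes_{i\le n}\mathcal N(0,r_i^2)$. Put $\delta_i=\partial_i-x_i/r_i^2$ and $N=-\sum_i\delta_i\partial_i$. We use two known inequalities whose constants do not depend on the dimensions or on the $r_i$. The first is the Poincar\'e inequality for Sobolev mappings into a Euclidean space \cite[Theorem 2.2]{Pi}:
\begin{equation}\label{poinc}
\Bigl\|F-\int F\,d\mu\Bigr\|_p\le C_p\max_i r_i\,\|DF\|_p .
\end{equation}
The second states that for polynomials $u$ and $1<q<\infty$
\begin{equation}\label{riesz}
C_q^{-1}\|N^{1/2}u\|_q\le\|\nabla u\|_q\le C_q\|N^{1/2}u\|_q .
\end{equation}
The upper bound is a case of Bakry's theorem \cite{Ba} (see also \cite{CD}), and the lower bound follows by duality. Applying \eqref{riesz} to $\langle u,\xi\rangle$ and averaging extends it to vector-valued $u$.

\begin{lemma}\label{gauss}
Let $c\in W^{1,1}_{loc}(\R^n,\R^n)$. Assume that $c$, $d=\sum_i\delta_ic_i$ and $D^\circ c=(\partial_jc_i)_{i\ne j}$ belong to $L^p(\mu)$. Then
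$$\|(\delta_ic_i)_i\|_p\le C_p\bigl(\|d\|_p+\|D^\circ c\|_p\bigr).$$
\end{lemma}

\begin{proof}
Split the indices into two sets $I'$, $I''$, and write accordingly $\nabla=(\nabla',\nabla'')$ and $N=N'+N''$. Let $q=p^*$. We apply \eqref{riesz} in each group of variables. This gives $\|(N')^{1/2}u\|_q\le C\|\nabla u\|_q\le C\|N^{1/2}u\|_q$, and the same for $N''$. It also gives $\|\nabla'\nabla''u\|_q\le C\|(N')^{1/2}(N'')^{1/2}u\|_q$. The operators $N'$ and $N''$ commute, so
\begin{equation}\label{second}
\|N'u\|_q+\|\nabla'\nabla''u\|_q\le C\|Nu\|_q .
\end{equation}

Given a polynomial $g$, take a polynomial $u$ with $Nu=g-\int g\,d\mu$. Then
\begin{align*}
\sum_{i\in I'}\int c_i\partial_ig\,d\mu
&=\int\langle c,\nabla N'u\rangle d\mu+\sum_{i\in I'}\int c_iN''\partial_iu\,d\mu-\sum_{j\in I''}\int c_jN'\partial_ju\,d\mu\\
&=-\int d\cdot N'u\,d\mu+\sum_{i\in I',\,j\in I''}\int(\partial_jc_i-\partial_ic_j)\,\partial_i\partial_ju\,d\mu .
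\end{align*}
By \eqref{second} this is at most $C(\|d\|_p+\|D^\circ c\|_p)\|g\|_q$ in absolute value. Polynomials are dense in $W^{1,q}(\mu)$, so the bound holds for $g\in C_0^\infty$. Hence $\|\sum_{I'}\delta_ic_i\|_p\le C(\|d\|_p+\|D^\circ c\|_p)$. The same follows for $\sum_i\pm\delta_ic_i$ with any signs, and Khintchine's inequality completes the proof.
\end{proof}

\section{Estimates for one-dimensional mappings}

Let $f$ be a locally absolutely continuous probability density on $\R$. Let $J$ be a component of $\{f>0\}$, and put $\beta=f'/f\in L^1_{loc}(J)$. Near a finite endpoint of $J$ the function $\beta$ is not integrable, because $\log f\to-\infty$. So for $x\in J$ there is a unique interval $I(x)=[x-\ell(x),x+\ell(x)]\subset J$ with
\begin{equation}\label{ell}
\int_{I(x)}(1+|\beta|)\,ds=1 .
\end{equation}
Put $\omega=1/\ell$, and let $\psi$ be a primitive of $\omega$ on $J$.

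No interval $I(x)$ lies in the interior of another, so $\ell$ is $1$-Lipschitz. Since $\ell\le\min(1,\dist(\cdot,\partial J))$, the function $\psi$ maps $J$ onto $\R$. For $x,x'\in J$ we have
\begin{equation}\label{slow}
\Bigl|\log\frac{\omega(x)}{\omega(x')}\Bigr|\le|\psi(x)-\psi(x')|,\qquad
\Bigl|\log\frac{f(x)}{f(x')}\Bigr|\le1+2|\psi(x)-\psi(x')| .
\end{equation}
The first bound holds because $|\ell'|\le1$. For the second, note that a step from $x$ to $x+\ell(x)$ increases $\psi$ by at least $1/2$, while the variation of $\log f$ over this step is at most $1$.

Fix $0<\eta\le1$ and $\lambda\ge0$, and put $\Phi(x)=\eta\psi(x)+\lambda x$. For $z\in\R$ let $f^z$ be the probability density on $J$ proportional to $f(x)\phi(z-\Phi(x))$. It is the conditional density of $x$ given $\Phi(x)+\xi_1=z$.

\begin{lemma}\label{map}
For every $z$ there is $r\in(0,1/\lambda)$ such that the increasing mapping $S$ of $f^zdx$ onto $\mathcal N(0,r^2)$ satisfies
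$$|\log S'(x)|\le K(1+|z-\Phi(x)|),\qquad x\in J .$$
The constant $K$ depends only on $\eta$.
\end{lemma}

\begin{proof}
Put $y=\Phi(x)-z$, $x_z=\Phi^{-1}(z)$ and $r=1/\Phi'(x_z)$. Write $A\approx B$ if $|\log(A/B)|\le K(\eta)(1+|y|)$. By \eqref{slow}, $f(x)\approx f(x_z)$ and $\Phi'(x)\approx\Phi'(x_z)$. Hence the density $g$ of $y$ under $f^zdx$ satisfies $g(y)\approx\phi(y)$. Integration gives
$$m(y):=\min\Bigl(\int_{-\infty}^yg,\ \int_y^\infty g\Bigr)\approx\phi(y).$$
Let $R$ be the increasing mapping of $g\,dy$ onto $\phi\,dy$. The Gaussian tail bounds give $C^{-1}m\le\phi(R)\le Cm\log(1/m)$. Thus $\phi(R)\approx\phi$ and $R'=g/\phi(R)\approx1$. Finally $S(x)=rR(y)$, so $S'(x)=R'(y)\Phi'(x)/\Phi'(x_z)\approx1$.
\end{proof}

\section{Sobolev estimates for product measures}

In this section $\nu=\bigotimes_i f_i(x_i)dx_i$, and each $f_i$ is locally absolutely continuous. Put $U_i=\{f_i>0\}$, and let $\beta_i,\omega_i,\psi_i$ be the functions of $x_i$ defined in Section 3. We abbreviate $\beta b=(\beta_ib_i)_i$ and $\omega b=(\omega_ib_i)_i$. A \emph{box} is a component of $U_1\times\dots\times U_n$.

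\begin{theorem}\label{key}
If $b$ satisfies \eqref{H}, then
\begin{equation}\label{keyest}
\|\omega b\|_p+\|\beta b\|_p\le C_p\bigl(\|b\|_p+\|Db\|_p+\|\dv_\nu b\|_p\bigr).
\end{equation}
\end{theorem}

In the next two lemmas $\nu$ lives on a single box in $\R^n$, and we assume that $b$, $Db$ and $\omega b$ belong to $L^p(\nu)$. The assumption on $\omega b$ is removed afterwards.

\begin{lemma}\label{hardy}
One has $\|\omega b\|_p\le C_p(\|b\|_p+\|Db\|_p+\|\beta b\|_p)$.
\end{lemma}

\begin{proof}
Put $a_i=\omega_i|b_i|$, $H=\|\omega b\|$ and $R_i=(1+|\beta_i|)|b_i|+\|\partial_ib\|$. For $\lambda>0$ define
$$H_{i,\lambda}^2=\lambda^2b_i^2+\sum_{k\ne i}\min(\lambda,\omega_k)^2b_k^2,\qquad F_{i,\lambda}=\lambda^2b_i^2H_{i,\lambda}^{p-2},\qquad H_i=H_{i,\omega_i}.$$
Products with a factor $b_i=0$ are understood to be zero. Differentiation at fixed $\lambda$ gives
$$(1+|\beta_i|)F_{i,\lambda}+|\partial_iF_{i,\lambda}|\le C\lambda^2|b_i|H_{i,\lambda}^{p-2}R_i .$$
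If $\lambda\le2\omega_i$, then $\frac{\lambda}{2\omega_i}H_i\le H_{i,\lambda}\le2H_i$. In that case the right-hand side is at most $C\lambda(\lambda/\omega_i)^\kappa a_iH_i^{p-2}R_i$, where $\kappa=\min(1,p-1)$.

Fix all coordinates except the $i$-th. For a value $t$ of $x_i$ take $\lambda=1/\ell_i(t)$. If $s\in I(t)$, then $\ell_i(s)\le2\ell_i(t)$ and $f_i(t)\le ef_i(s)$. By \eqref{ell}, every nonnegative absolutely continuous $F$ satisfies $F(t)\le\int_{I(t)}((1+|\beta_i|)F+|F'|)ds$. Therefore
$$(a_i^2H_i^{p-2}f_i)(t)\le C\int_{I(t)}\frac{\ell_i(s)^\kappa}{\ell_i(t)^{1+\kappa}}\,(a_iH_i^{p-2}R_if_i)(s)\,ds .$$
Here $\ell_i(t)\ge\max(|t-s|,\ell_i(s)/2)$, so the integral of the kernel in $t$ is bounded. Integrating over all variables and summing, we get
\begin{equation}\label{h1}
\int\sum_ia_i^2H_i^{p-2}\,d\nu\le C\int\Bigl(\sum_ia_i^2H_i^{2p-4}\Bigr)^{1/2}\|R\|\,d\nu .
\end{equation}

At a given point, order the indices so that $\omega_i$ increases. Then $s_i:=\sum_{k\le i}a_k^2\le H_i^2\le H^2$. We claim that
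$$\sum_ia_i^2H_i^{p-2}\ge C^{-1}H^p,\qquad\sum_ia_i^2H_i^{2p-4}\le CH^{2p-2}.$$
For $p\le2$ the first bound follows from $H_i\le H$, and the second from $\sum a_i^2s_i^{p-2}\le\int_0^{H^2}s^{p-2}ds$. For $p\ge2$ the second follows from $H_i\le H$, and the first from $\sum a_i^2s_i^{p/2-1}\ge\int_0^{H^2}s^{p/2-1}ds$. Now \eqref{h1} yields $\|H\|_p^p\le C\|H\|_p^{p-1}\|R\|_p$.
\end{proof}

\begin{lemma}\label{apriori}
Estimate \eqref{keyest} holds with $d=\sum_i(\partial_ib_i+\beta_ib_i)$ in place of $\dv_\nu b$.
\end{lemma}

\begin{proof}
We may assume $d\in L^p(\nu)$. Let $x$ have law $\nu$, and put $Z_i=\eta\psi_i(x_i)+\xi_i$. Given $Z=z$, the law of $x$ is $\bigotimes f_i^{z_i}dx_i$. Lemma \ref{map} with $\lambda=0$ gives a mapping $S=(S_i(x_i))_i$ of this law onto a Gaussian measure $\mu$, and $|\log S_i'|\le K(1+|\xi_i|)$.

Define $c$ by $c_i\circ S=S_i'b_i$. The functions $S_i'$ are locally absolutely continuous, so $c\in W^{1,1}_{loc}$. A direct computation gives
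$$(\delta_ic_i)\circ S=\frac{\partial_i(f_i^{z_i}b_i)}{f_i^{z_i}}=\partial_ib_i+\beta_ib_i+\eta\xi_i\omega_ib_i,\qquad(\partial_jc_i)\circ S=\frac{S_i'}{S_j'}\,\partial_jb_i\quad(j\ne i).$$
Since $\xi$ is independent of $x$, Lemma \ref{gauss} applies for almost every $z$. We average the $p$-th power of its conclusion over $z$ and use \eqref{w}. Given $x$, the sum $\sum_i\xi_i\omega_ib_i$ is Gaussian with variance $\|\omega b\|^2$. The result is
$$\|\beta b\|_p\le C_p\|d\|_p+C_p\,\eta\,\|\omega b\|_p+C(p,\eta)\|Db\|_p .$$
The constant $K(\eta)$ enters only the last term. Insert this bound into Lemma \ref{hardy}, and choose $\eta=\eta(p)$ so small that the term with $\|\omega b\|_p$ can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The field $b^n=\E_nP_nb$ on $\R^n$ has derivatives $\E_n\partial_jb_i$ and divergence $\E_n\dv_\nu b$. By Jensen's inequality and Fatou's lemma, it suffices to work in $\R^n$. It also suffices to prove the estimate on each box $J_1\times\dots\times J_n$ and add the $p$-th powers.

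\emph{Cutoffs.} We construct Lipschitz functions $\chi_{i,m}:J_i\to[0,1]$ with compact support, each positive on an interval. They will equal $1$ on any given compact set for large $m$, and satisfy
\begin{equation}\label{cut}
\lim_{m\to\infty}\|\chi_{i,m}'(x_i)\,b_i\|_p=0 .
\end{equation}
At an infinite endpoint of $J_i$, cutoffs with $|\chi_{i,m}'|\le1$ will do.

Near a finite endpoint $a$, use a variable $\tau>0$ with $|d\tau|=f_i^{1-p^*}|dx_i|$. Then $\int|u'|^pf_i\,dx_i=\int|du/d\tau|^pd\tau$. Regard $b_i$ as a function $B(\tau)$ with values in $L^p(\nu')$, where $\nu'$ is the product of the other factors. Its derivative is $p$-integrable in $\tau$.

If $a$ corresponds to $\tau=\infty$, H\"older's inequality gives $\|B(\tau)\|^p=o(\tau^{p-1})$. A cutoff that is linear in $\tau$ on $[m,2m]$ then satisfies \eqref{cut}.

Otherwise let $a$ correspond to $\tau=0$. The limit $B(0)$ exists, and we claim that it is zero. For $g\in C_0^\infty(\R^{n-1})$ put $u(x_i)=\int b_ig\,d\nu'$. The definition of the divergence gives
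$$u'+\beta_iu=\int\Bigl(g\dv_\nu b+\sum_{j\ne i}b_j\partial_jg\Bigr)d\nu' .$$
Hence $\beta_iu\in L^p(f_idx_i)$. Since $f_i^{1-p^*}$ is integrable near $a$, so is $\beta_iu$, by H\"older's inequality. But $\beta_i$ is not integrable there, so the limit of $u$ at $a$ vanishes. This proves the claim. Consequently $\|B(\tau)\|^p=o(\tau^{p-1})$ as $\tau\to0$, and a cutoff that is linear on $[1/m,2/m]$ satisfies \eqref{cut}.

\emph{Passage to the limit.} Replace $f_i$ by $\tilde f_i=\chi_{i,m}^pf_i$; normalization plays no role. Then $\tilde\beta_i=\beta_i+p\chi_{i,m}'/\chi_{i,m}$, and \eqref{ell} shows that $\tilde\ell_i\ge c_m\chi_{i,m}$ for some $c_m>0$. Thus $\tilde\omega b\in L^p(\tilde\nu)$, and Lemma \ref{apriori} applies. The new divergence is $\dv_\nu b+p\sum_ib_i\chi_{i,m}'/\chi_{i,m}$. By \eqref{cut}, the $L^p(\tilde\nu)$-norm of the added sum tends to zero. At each point of the box, $\tilde\omega_i=\omega_i$ and $\tilde\beta_i=\beta_i$ for large $m$. Fatou's lemma finishes the proof.
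\end{proof}

\begin{lemma}\label{two}
Let $\nu$ be a product as above on $\R^n$, and let $b,Db\in L^p(\nu)$. For $\lambda>0$ put $\Phi(x)=(\psi_i(x_i)+\lambda x_i)_i$. There is $g\ge0$ with $\|g\|_p\le C_p\|Db\|_p$ such that
$$\lambda\|b(x)-b(y)\|\le g(x)+g(y)$$
whenever $x,y$ lie in the same box and $\|\Phi(x)-\Phi(y)\|\le2$.
\end{lemma}

\begin{proof}
We work on one box. Put $Z=\Phi(x)+\xi$ and $m(z)=\E(b(x)\,|\,Z=z)$. Apply Lemma \ref{map} with $\eta=1$, and then \eqref{poinc} to $b\circ S^{-1}$. With \eqref{w} this gives
$$\lambda^p\,\E\|b(x)-m(Z)\|^p\le C\,\E\Bigl(\sum_je^{2K(1+|\xi_j|)}\|\partial_jb(x)\|^2\Bigr)^{p/2}\le C\|Db\|_p^p .$$
So $g_0(x)=\lambda\int\|b(x)-m(\Phi(x)+\xi)\|\,\gamma(d\xi)$ satisfies $\|g_0\|_p\le C\|Db\|_p$.

The standard Gaussian measures centred at $\Phi(x)$ and $\Phi(y)$ have a common part of mass at least $c_0=\mathbb P(|\xi_1|>1)$. Integrate $\|b(x)-b(y)\|\le\|b(x)-m(z)\|+\|b(y)-m(z)\|$ against this common part. The assertion follows with $g=g_0/c_0$.
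\end{proof}

\section{Transfer of solutions}

Conditioning adds a potential to the equation. We therefore consider $\dot\rho+\dv_\nu(\rho b)=Q\rho$, where $b_i,Q\in L^p(\nu)$. Its weak form is
\begin{equation}\label{weak}
\int\varphi\rho_t\,d\nu=\int\varphi\rho_0\,d\nu+\int_0^t\!\!\int\bigl(\langle b,\nabla\varphi\rangle+Q\varphi\bigr)\rho_s\,d\nu\,ds,\qquad\varphi\in\mathcal C .
\end{equation}

\begin{definition}
A \emph{$Q$-solution} on $[0,T]$ is a measurable $\rho$ with $\rho_0,\rho_T\in L^1(\nu)$ and $\int_0^T\|\rho_t\|_{p^*}dt<\infty$, such that \eqref{weak} holds for almost all $t$ and for $t=T$. The pair $(\nu,b)$ has \emph{property} (R) if, for all $T>0$ and $Q\in L^p(\nu)$, every $Q$-solution satisfies
\begin{equation}\label{R}
\int|\rho_T|\,d\nu=\int|\rho_0|\,d\nu+\int_0^T\!\!\int Q|\rho_t|\,d\nu\,dt .
\end{equation}
\end{definition}

With $Q=0$, property (R) says that every solution of \eqref{eq} has constant $L^1$-norm. By linearity it implies uniqueness.

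\begin{lemma}\label{transfer}
Let $\nu$ be a probability measure on $\R^\infty$, and let $b_i,\dv_\nu b\in L^p(\nu)$. Let $A=(A_k)$ be a sequence of cylindrical $C^1$-functions such that $a=(\langle b,\nabla A_k\rangle)_k$ satisfies $\|a\|_p<\infty$. Let $\nu^z$ be the conditional law of $x$ given $Z:=A(x)+\xi=z$. Then $\dv_{\nu^z}b\in L^p(\nu^z)$ for almost all $z$. If $(\nu^z,b)$ has property {\rm(R)} for almost all $z$, then so does $(\nu,b)$.
\end{lemma}

\begin{proof}
The series $Y=\sum_ka_k(x)\xi_k$ converges in $L^p$. It is a function of $(x,Z)$, and $\E(Y|x)=0$. For $\theta\in\mathcal C$ put $\bar\theta(x)=\E(\theta(Z)|x)$. Gaussian integration by parts gives $\langle b,\nabla\bar\theta\rangle=\E(\theta(Z)Y|x)$.

Let $\rho$ be a $Q$-solution. By cutoff and mollification, \eqref{weak} extends to bounded cylindrical $C^1$-functions $u$ with $\langle b,\nabla u\rangle\in L^p(\nu)$. For $u=\varphi\bar\theta$ it reads
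$$\E\,\theta(Z)\Bigl[\varphi\rho_t-\varphi\rho_0-\int_0^t\bigl(\langle b,\nabla\varphi\rangle+(Q+Y)\varphi\bigr)\rho_s\,ds\Bigr]=0 .$$
Here $\theta$ is arbitrary, and countably many $\varphi$ suffice in \eqref{weak}. By Fubini's theorem, $\rho$ is a $(Q+Y(\cdot,z))$-solution for $\nu^z$, for almost every $z$.

The choice $\rho=1$, $Q=\dv_\nu b$ gives $\dv_{\nu^z}b=\dv_\nu b+Y(\cdot,z)$. For the second assertion, write \eqref{R} for $\nu^z$ and average over $z$. The term with $Y$ vanishes because $\E(Y|x)=0$.
\end{proof}

\section{Existence}

The next theorem removes both assumptions on $\nu$ from \cite[Theorem 5.1]{KR}. For the Gaussian measure on $\R^n$, an exponent of the same form appears in \cite[Theorem 3.1]{CJMO}.

\begin{theorem}\label{exist}
Let $\nu$ be any Borel probability measure on $\R^\infty$. Assume that $b_i\in L^p(\nu)$ for all $i$, that $\dv_\nu b\in L^1(\nu)$, and that
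$$M=\int\exp\bigl(\varepsilon(\dv_\nu b)_-\bigr)\,d\nu<\infty\quad\text{for some }\varepsilon>0 .$$
Let $\rho_0\in L^q(\nu)$ be a probability density, where $p^*<q\le\infty$. Put
$$T=\varepsilon\log(p/q^*),\qquad 1/q(t)=1-e^{-t/\varepsilon}/q^* ,$$
so that $q(0)=q$ and $q(T)=p^*$. Then \eqref{eq} has a solution on $[0,T]$ that consists of probability densities and satisfies
\begin{equation}\label{lq}
\|\rho_t\|_{q(t)}\le M^{1/q(t)-1/q}\|\rho_0\|_q .
\end{equation}
\end{theorem}

\begin{proof}
Let $x$ have law $\nu$, and let $\nu_n$ be the law of $y=P_n(x+\xi/n)$. Put $b^n(y)=\E(P_nb(x)|y)$ and $\rho_0^n(y)=\E(\rho_0(x)|y)$. These functions are smooth, and $\nu_n$ has a smooth positive density. Testing the divergence with $\varphi(P_n(x+\xi/n))$ shows that $\dv_{\nu_n}b^n=\E(\dv_\nu b(x)|y)$. By Jensen's inequality, neither $M$ nor $\|\rho_0\|_q$ increases in this approximation.

Fix $t$. Let $\Omega$ be the open set of points whose $b^n$-trajectory exists on $[0,t]$, and take $\theta\in C_0^\infty(\Omega)$ with $0\le\theta\le1$. The flow carries $\theta\rho_0^n\nu_n$ to $r_s\nu_n$, $s\le t$, where $r_s$ is smooth with compact support. Put $\alpha=1/q(s)$ and $g=r_s^{q(s)}/\int r_s^{q(s)}d\nu_n$. Since $1-\alpha=\varepsilon\alpha'$, the entropy inequality gives
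$$\frac d{ds}\log\|r_s\|_{q(s)}=-\alpha'\int g\log g\,d\nu_n-(1-\alpha)\int g\dv_{\nu_n}b^n\,d\nu_n\le\alpha'\log M .$$
Let $\theta$ increase to the indicator of $\Omega$. We obtain \eqref{lq} for the density $\rho_t^n$ of the mass that has not escaped by time $t$. In particular $\int_0^T\!\int\|b^n\|\rho_t^n\,d\nu_n\,dt<\infty$. So almost every trajectory has finite length, no mass escapes on $[0,T]$, and $\rho^n$ solves the equation for $(\nu_n,b^n)$.

The probability densities $\bar\rho_t^n(x)=\E(\rho_t^n(y)|x)$ satisfy \eqref{lq}. For $\varphi\in\mathcal C$, H\"older's inequality gives, uniformly in $t\le T$,
\begin{align*}
\int\varphi\rho_t^n\,d\nu_n&=\int\varphi\bar\rho_t^n\,d\nu+O(1/n),\\
\int\langle b^n,\nabla\varphi\rangle\rho_t^n\,d\nu_n&=\E\bigl[\langle b(x),\nabla\varphi(y)\rangle\rho_t^n(y)\bigr]=\int\langle b,\nabla\varphi\rangle\bar\rho_t^n\,d\nu+O(1/n).
\end{align*}
The functions $t\mapsto\int\varphi\rho_t^nd\nu_n$ are therefore uniformly Lipschitz. Along a subsequence, $\bar\rho_t^n$ converges weakly in $L^{p^*}(\nu)$ for every $t$. The limit solves \eqref{eq} and satisfies \eqref{lq}.
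\end{proof}

\begin{example}
The exponent $q(t)$ is optimal. On $\R$ take $b=1$ and $\nu=Ce^{-V}dx$, where $V=e^{x/\varepsilon}+x^2$. Then $M<\infty$, and $\rho_0=C'\exp(e^{x/\varepsilon}/q)$ belongs to $L^q(\nu)$. The only solution is $\rho_t(x)=\rho_0(x-t)e^{V(x)-V(x-t)}$. It satisfies $\log\rho_t=e^{x/\varepsilon}/q(t)+O(1+|x|)$, so $\rho_t\notin L^r(\nu)$ for $r>q(t)$. In particular $\rho_t\notin L^{p^*}(\nu)$ for $t>T$.
\end{example}

\section{Uniqueness}

\subsection{Product case}

\begin{theorem}\label{prod}
Let $\nu=\bigotimes_{i\ge1}f_i(x_i)dx_i$, where the $f_i$ are locally absolutely continuous probability densities on $\R$. Let $1<p<\infty$, and let $b$ satisfy \eqref{H}. Then $(\nu,b)$ has property {\rm(R)}. In particular, for every $T$ and $\rho_0$, equation \eqref{eq} has at most one solution in $L^1([0,T];L^{p^*}(\nu))$.
\end{theorem}

\begin{proof}
Let $\rho$ be a $Q$-solution. We approximate $\|\rho_t\|_1$ by Kantorovich--Rubinstein norms and compute their derivatives.

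\emph{Step 1: the norms.} Fix $\lambda>0$ and $n$. Put $U=U_1\times\dots\times U_n$, and let $\Phi$ be as in Lemma \ref{two}. It maps each box onto $\R^n$. Let $\mathcal Z$ be the set of functions $\zeta:U\to[-1,1]$ such that $\zeta\circ\Phi^{-1}$ is $1$-Lipschitz for each box. Define
$$D(t)=\sup_{\zeta\in\mathcal Z}\int\zeta\rho_t\,d\nu .$$
Put $c=\omega b+\lambda b$. By Theorem \ref{key}, $\|c\|_p<\infty$. For $\zeta\in\mathcal Z$, the vector $v=(\partial_i\zeta/\Phi_i')_{i\le n}$ satisfies $\|v\|\le1$ and $\langle b,\nabla\zeta\rangle=\langle v,c\rangle$.

Identity \eqref{weak} holds for $\varphi=\zeta$. If $\zeta$ has compact support in $U$, this follows by mollification. In general, restrict $\zeta$ to finitely many boxes, multiply it by a cutoff function of $\|\Phi\|/R$, and use dominated convergence.

It follows that $D$ agrees with an absolutely continuous function at all times for which \eqref{weak} holds. Let $t\in(0,T)$ be such a time. Assume that it is a Lebesgue point of $s\mapsto\rho_s\in L^{p^*}(\nu)$ and that $D'(t)$ exists. If $\zeta$ is a maximizer at time $t$, then $D(s)-\int\zeta\rho_sd\nu$ has a minimum at $s=t$. Hence
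\begin{equation}\label{der}
D'(t)=\int\langle v,c\rangle\rho_t\,d\nu+\int Q\zeta\rho_t\,d\nu .
\end{equation}
Put $\rho_t^n=\E_n\rho_t$, $b^n=\E_nP_nb$ and $c^n=\E_nP_nc=\omega b^n+\lambda b^n$. The first integral in \eqref{der} differs from $\int\langle v,c^n\rangle\rho_t^nd\nu$ by at most
$$e(t)=\|c\|_p\,\|\rho_t-\rho_t^n\|_{p^*}.$$

\emph{Step 2: an optimal plan.} Define a metric on $U\cup\{*\}$ as follows. Put $d(x,y)=\min(2,\|\Phi(x)-\Phi(y)\|)$ within a box, $d=2$ between different boxes, and $d(x,*)=1$. Then $\mathcal Z$ is the set of $1$-Lipschitz functions that vanish at $*$. Add an atom at $*$ to one of the measures $(\rho_t^n)_\pm\nu$ on $U$ to make their masses equal. By Kantorovich duality \cite[Theorem 5.10]{Vi}, there are a maximizer $\zeta$ and a coupling of these two measures, under which $\zeta(x)-\zeta(y)=d(x,y)$ almost everywhere.

Let $\pi$ be the part of this coupling where $x,y\in U$ and $d(x,y)<2$. In every other pair, the points of $U$ satisfy $|\zeta|=1$, and $v=0$ almost everywhere on $\{|\zeta|=1\}$. For $\pi$-almost all pairs, $x\ne y$ and $\zeta$ is differentiable at both points. The function $\zeta\circ\Phi^{-1}$ has slope $1$ on the segment from $\Phi(y)$ to $\Phi(x)$. So $v(x)$ and $v(y)$ both equal the unit vector along this segment. Lemma \ref{two}, applied to $b^n$, now gives
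\begin{equation}\label{pair}
\Bigl|\int\langle v,c^n\rangle\rho_t^nd\nu\Bigr|=\Bigl|\int\langle v(x),c^n(x)-c^n(y)\rangle\,d\pi\Bigr|\le\int\bigl(G(x)+G(y)\bigr)d\pi ,
\end{equation}
where $G=g+\|\omega b^n\|$. By Theorem \ref{key}, $\|G\|_p\le C$ with $C$ independent of $\lambda$ and $n$. The sum of the marginals of $\pi$ is $h\nu$, where $0\le h\le|\rho_t^n|$. Thus \eqref{pair} is at most $C\|h\|_{p^*}$.

We have $\|x-y\|\le2/\lambda$ for $\pi$-almost all pairs. Let $\varphi\in\mathcal C$ depend on $x_1,\dots,x_n$ and satisfy $|\varphi|\le1$. Integrating the identity $2=(1-\varphi(x))+(1+\varphi(y))+(\varphi(x)-\varphi(y))$ against $\pi$, we get
\begin{equation}\label{mass}
\|h\|_1\le\int(|\rho_t|-\varphi\rho_t)\,d\nu+2\lambda^{-1}\sup\|\nabla\varphi\|\cdot\|\rho_t\|_1 .
\end{equation}

\emph{Step 3: the limit.} Let $\lambda\to\infty$ through the integers. Let $n=n(\lambda)\to\infty$ so fast that $\int_0^Te(t)dt\to0$. Every $\varphi\in\mathcal C$ with $|\varphi|\le1$ eventually belongs to $\mathcal Z$, and the supremum of $\int\varphi\rho_td\nu$ over such $\varphi$ is $\|\rho_t\|_1$.

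This has two consequences. First, $D(t)\to\|\rho_t\|_1$, so $\zeta\rho_t\to|\rho_t|$ in $L^1$. By domination the convergence also holds in $L^{p^*}$, for almost every $t$. Second, $\|h\|_1\to0$ by \eqref{mass}. The functions $|\rho_t^n|^{p^*}$ are uniformly integrable, so $\|h\|_{p^*}\to0$.

Hence $\bigl(|D'(t)-\int Q|\rho_t|d\nu|-e(t)\bigr)_+$ tends to zero for almost every $t$. It is bounded by $C\|\rho_t\|_{p^*}$. Passing to the limit in $D(T)-D(0)=\int_0^TD'(t)dt$ gives \eqref{R}.
\end{proof}

\subsection{Gibbs measures}

Let $\mathcal E$ be a set of pairs $(i,j)$, $i<j$, in which each index occurs finitely many times. Consider the formal Hamiltonian
$$\sum_iV_i(x_i)+\sum_{(i,j)\in\mathcal E}W_{ij}(x_i,x_j),$$
and let $\mathcal H_i$ be the sum of the terms that contain $x_i$. We call $\nu$ a Gibbs measure if, for each $i$, the conditional density of $x_i$ given the other coordinates is proportional to $e^{-\mathcal H_i}$.

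\begin{theorem}\label{gibbs}
Let $\nu$ be a Gibbs measure with locally absolutely continuous $V_i:\R\to\R$ and with $W_{ij}\in C^3(\R^2)$. Assume that
$$|\partial_s\partial_tW_{ij}(s,t)|+|\partial_s\partial_t^2W_{ij}(s,t)|\le\Lambda_{ij}(s,t),$$
where the functions $\log\Lambda_{ij}$ have a common Lipschitz constant $L$. Let $b$ satisfy \eqref{H} and
\begin{equation}\label{weight}
\Bigl(\sum_{(i,j)\in\mathcal E}\Lambda_{ij}(x_i,x_j)\,(b_i^2+b_j^2)\Bigr)^{1/2}\in L^p(\nu).
\end{equation}
Then the conclusions of Theorem \ref{prod} hold.
\end{theorem}

\begin{remark}
Condition \eqref{weight} follows from \eqref{H} if the $\Lambda_{ij}$ are constants whose sums over the pairs containing a given index are uniformly bounded. This covers interactions such as $Jx_ix_j$ and $J\cos(x_i-x_j)$ between neighbours in $\Z^d$, for every $J$. For polynomial interactions one can take $\Lambda_{ij}=J_{ij}(1+|s|+|t|)^m$.
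\end{remark}

\begin{proof}[Proof of Theorem \ref{gibbs}]
We apply Lemma \ref{transfer} twice. First take $Z=x+\xi$. By Bayes' formula, $\nu^z$ is a Gibbs measure with self-potentials $V_i+(x_i-z_i)^2/2$ and the same $W_{ij}$. Condition \eqref{H} holds for almost every $\nu^z$, and it suffices to prove (R) for almost every $\nu^z$.

Fix $z$ and $(i,j)\in\mathcal E$. Write $W=W_{ij}$, $\Lambda=\Lambda_{ij}(z_i,z_j)$ and $m(r)=e^{(L+1)|r-z_j|}$. Define $C^1$-curves in the Hilbert space $\R\oplus L^2(\R,dr)$ by
\begin{align*}
F(s)&=\Lambda^{-1/2}\Bigl(\partial_tW(s,z_j)-\partial_tW(z_i,z_j),\ \frac{\partial_t^2W(s,r)-\partial_t^2W(z_i,r)}{m(r)}\Bigr),\\
G(t)&=\Lambda^{1/2}\bigl(t-z_j,\ m(r)\,|t-r|\,1_{\{r\text{ lies between }z_j\text{ and }t\}}\bigr).
\end{align*}
Taylor's formula in $t$ gives
\begin{equation}\label{fact}
W(s,t)=W(s,z_j)+W(z_i,t)-W(z_i,z_j)+\langle F(s),G(t)\rangle .
\end{equation}
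Moreover $\|F'(s)\|^2\le C\Lambda e^{2L|s-z_i|}$ and $\|G'(t)\|^2\le C\Lambda e^{2(L+1)|t-z_j|}$.

For the second application of the lemma, let $A$ consist of the coordinates, in an orthonormal basis, of all the vectors $F(x_i)-G(x_j)$, $(i,j)\in\mathcal E$. With $\xi=z-x$, we have
$$\|a\|^2\le C\sum_{(i,j)\in\mathcal E}e^{C(|\xi_i|+|\xi_j|)}\Lambda_{ij}(x_i,x_j)\,(b_i^2+b_j^2).$$
By \eqref{w} and \eqref{weight}, $\|a\|\in L^p(\nu^z)$ for almost every $z$.

Let $Z'=A(x)+\xi'$ with new Gaussian noise $\xi'$. By the Cameron--Martin formula, the part $(Z'_k)$ of $Z'$ that belongs to the pair $(i,j)$ has, given $x$, the density
$$\exp\Bigl(\sum_kZ_k'F_k(x_i)-\sum_kZ_k'G_k(x_j)-\tfrac12\|F(x_i)\|^2-\tfrac12\|G(x_j)\|^2+\langle F(x_i),G(x_j)\rangle\Bigr)$$
relative to $\gamma$. Both series converge almost surely in $W^{1,2}_{loc}(\R)$, because $F$ and $G$ are $C^1$. By \eqref{fact}, the last term cancels the interaction in $e^{-W}$.

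Hence the conditional law of $x_i$, given $Z'$ and the other coordinates, depends only on $Z'$, and it has a positive locally absolutely continuous density. So the conditional measures of $\nu^z$ given $Z'$ are product measures. Almost all of them satisfy \eqref{H}. Theorem \ref{prod} and Lemma \ref{transfer} complete the proof.
\end{proof}

\section{Examples of non-uniqueness}

\begin{theorem}\label{counter}
In each of the cases below there are a probability measure $\nu$ on $\R^\infty$ and a field $b$ with the following properties. The finite-dimensional projections of $\nu$ have smooth positive densities, and each $\beta_i$ has all moments. The $b_i$ are smooth cylindrical functions, and
\begin{equation}\label{sums}
\sum_i\sup|b_i|<\infty,\qquad\sum_{i,j}\|\partial_jb_i\|_q<\infty\quad\text{for all }q<\infty .
\end{equation}
Equation \eqref{eq} has two different probability solutions on $[0,2]$ with the same initial value.
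\begin{itemize}
\item[(a)] The measure $\nu$ is a product of measures of dimension at most two, $\exp(\varepsilon|\dv_\nu b|)\in L^1(\nu)$ for all $\varepsilon$, and both solutions are bounded.
\item[(b)] The measure $\nu$ is a product of one-dimensional measures, and both solutions satisfy $\sup_t\|\rho_t\|_q<\infty$ for all $q<\infty$.
\end{itemize}
\end{theorem}

In case (a), condition \eqref{H} and all hypotheses of \cite[Theorem 5.1]{KR} hold for every $p$. Case (b) shows that the divergence cannot be omitted from Theorem \ref{prod}.

In the construction, each coordinate is pushed according to a parity read from the next one. The parity is read only where its jumps lie in gaps of very small measure, so reading it costs almost nothing in Sobolev norm.

\begin{proof}
\emph{Step 1: an auxiliary field.} The variables are $s$ and $u_k,v_k$, $k\ge6$. In case (a), $u_k$ and $v_k$ are different coordinates. In case (b), they are two names for one coordinate. Put
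$$a_k=2^{-k^2},\qquad A_k=2^{5k}a_k,\qquad w_k=e^{-k^{6/5}},\qquad\lambda_k=k^{7/5}.$$
Choose smooth functions $\R\to[0,1]$ as follows.
\begin{itemize}
\item The functions $\chi_k$ and $\kappa_k$ have period $1$, and their derivatives of order $m\le2$ are $O(2^{mk})$. With $I_k=[2^{-k},\frac12-2^{-k}]+\Z$, we require $\chi_k=0$ outside $I_k$ and $\chi_k=1$ on $[2^{1-k},\frac12-2^{1-k}]$. Also $\kappa_k=0$ on $I_k$ and $\kappa_k=1$ on $I_k+\frac12$.
\item The function $\pi_k$ has period $2$, and $|\pi_k'|\le C/w_k$. If $\dist(r,\Z)\ge w_k$, then $\pi_k(r)=\lfloor r\rfloor\bmod2$.
\end{itemize}

In case (b) put $y_k=v_k$. In case (a), take $h\in C_0^\infty(-2,2)$ with $h(r)=r$ on $[-1,1]$. Let $h_k$ be the $1$-periodic extension of $w_kh(r/w_k)$, let $\Theta_k^t$ be its flow on $\R$, and put
$$y_k=a_k\,\Theta_k^{\lambda_k\kappa_k(u_k/A_k)}(v_k/a_k).$$
In both cases $y_k=v_k$ if $\dist(v_k/a_k,\Z)\ge2w_k$ or $u_k/A_k\in I_k$.

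Call the interval $[2^{-k},2^{1-k}]$ of the $s$-axis \emph{stage} $k$, and divide it into seven equal parts. A bump is a rescaled copy of a fixed nonnegative smooth function with compact support. Let $\tau_k(s)$ be a sum of four bumps of integral $1$, filling parts $1,3,5,7$ of stage $k$. Let $\sigma_k(s)$ be a sum of three bumps of integral $1/2$ and width $d_k$, placed in parts $2,6$ of stage $k$ and part $4$ of stage $k-1$. Here $d_k=2^{-k}/7$ in case (a), and $d_k=e^{-k^{8/5}}$ in case (b). Define
\begin{gather*}
c=\partial_s+\sum_kA_k\sigma_k(s)\,\partial_{u_k}+\sum_km_k\,\partial_{v_k},\\
m_k=a_k\tau_k(s)\,\chi_k\Bigl(\frac{u_k}{A_k}\Bigr)\,\chi_{k+1}\Bigl(\frac{u_{k+1}}{A_{k+1}}-\frac12\Bigr)\,\pi_{k+1}\Bigl(\frac{y_{k+1}}{a_{k+1}}\Bigr).
\end{gather*}

\emph{Step 2: random integral curves of $c$.} Let $\alpha_k'$ be independent fair bits, and put $\alpha_k=\alpha_k'+\alpha_{k+1}'\bmod2$. The $\alpha_k$ are independent fair bits, and the sequence $(\alpha_k)$ is independent of any single $\alpha_j'$. Let $g_k$ be the standard Gaussian law conditioned on
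$$\{u:\ |u|\le k,\ \dist(u/A_k,\tfrac12\Z)\ge3\cdot2^{-k}\}.$$
This set has positive probability $1-O(2^{-k})$. Independently, take $s$ uniform on $[-1,0]$, $r_k$ uniform on $[2w_k,1-2w_k]$, $\tilde v_k$ with law $g_k$, and, in case (a), $u_k$ with law $g_k$. Complete the initial point by
$$v_k=a_k\bigl(2\lfloor\tilde v_k/(2a_k)\rfloor+\alpha_k+r_k\bigr).$$

Let $s$ move with speed $1$, and let $u_k$ move with speed $A_k\sigma_k(s)$. During the four bumps of $\tau_k$, the pair $(u_k/A_k,u_{k+1}/A_{k+1})$ modulo $1$ visits each of the four combinations of half-periods once. During the bump in which it lies in $(0,\frac12)\times(\frac12,1)$, push $v_k$ with speed $a_k\tau_k(s)\alpha_{k+1}'$.

This is an integral curve of $c$. Indeed, outside the bumps of $\sigma_k$ we have $\dist(u_k/A_k,\frac12\Z)\ge2^{1-k}$. So the product of the factors $\chi$ in $m_k$ is $1$ on the selected bump and $0$ on the other three. By the time of a bump of $\tau_k$, the number $v_{k+1}/a_{k+1}$ has moved by $\alpha_{k+2}'$ plus an even integer. So the last factor of $m_k$ is $\alpha_{k+1}+\alpha_{k+2}'=\alpha_{k+1}'$ modulo $2$.

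We claim that the law of the curve at each time $t\in[0,2]$ is at most $C\gamma$. Let $B_k$ be the block $(u_k,v_k)$ in case (a), and $v_k$ in case (b). Every translate of the density of $B_k(0)$ by a vector of length at most $2A_k$ is bounded by $1+Ck2^{-k}$ times the Gaussian density.

Fix $n$, and condition on $s(0)$, on $\alpha_{n+1}'$ and on the half-period that contains $u_{n+1}(0)$. This does not change the joint law of the independent blocks $B_n(0),\dots,B_6(0)$. Given also $B_n(0),\dots,B_{k+1}(0)$, the bit $\alpha_{k+1}'$ is known. The map $B_k(0)\mapsto B_k(t)$ is then one of two translations of length at most $2A_k$, selected by the half-period of $u_k(0)$. They differ by at most $a_k$ in the direction of $v_k$, so the map is one-to-one on the support of $B_k(0)$. Multiplying the conditional density bounds proves the claim.

Now condition on $\alpha_6'=0$ and on $\alpha_6'=1$. This gives two solutions $\mu_t^0,\mu_t^1\le2C\gamma$ of the continuity equation for $c$, with $\mu_0^0=\mu_0^1$. They differ at $t=2$, when the parity of $\lfloor v_6/a_6\rfloor$ equals $\alpha_6'$.

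\emph{Step 3: the measure in case} (a). Let $\nu$, $b$ and the two solutions be the images of $\gamma$, $c$ and $\mu_t^0,\mu_t^1$ under the change of variables $(s,u_k,v_k)\mapsto(s,u_k,y_k)$. The solutions have bounded densities. The function $y_k-v_k$ is smooth and periodic in both variables. So the planar factors of $\nu$ have smooth positive densities, whose logarithmic derivatives grow at most linearly. The components of $b$ are $1$, $A_k\sigma_k$ and
\begin{equation}\label{by}
m_k+a_k\lambda_k\sigma_k(s)\,\kappa_k'(u_k/A_k)\,h_k(y_k/a_k).
\end{equation}
No component of $c$ depends on its own variable, so $\dv_\gamma c=-s-\sum_k(A_k\sigma_ku_k+m_kv_k)$. This function has all exponential moments, and $\dv_\nu b$ is the same function written in the new variables.

\emph{Step 4: the measure in case} (b). Take a smooth $1$-periodic $\vartheta_k:\R\to[0,1]$ that equals $1$ if $\dist(r,\Z)\le w_k$ and $0$ if $\dist(r,\Z)\ge2w_k$. Put
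$$\theta_k(v)=\exp\bigl(-\lambda_k\kappa_k(v/A_k)\vartheta_k(v/a_k)\bigr).$$
Let $b=c$, and let $\nu$ be the product of $\phi(s)ds$ and the normalized measures $\theta_k\phi\,dv_k$. Then $\nu\ge(\prod_k\theta_k)\gamma$, and again each $\beta_i$ grows at most linearly. Along our curves $\theta_k=1$, except during the bumps of $\sigma_k$. So the densities of $\mu_t^0,\mu_t^1$ relative to $\nu$ are at most $Ce^{\lambda_k}$ on these bumps, and at most $C$ elsewhere. Hence $\|\rho_t\|_q^q\le C_q(1+\sum_kd_ke^{q\lambda_k})<\infty$.

\emph{Step 5: proof of \eqref{sums}.} The first sum clearly converges. The derivative of $A_k\sigma_k$ is $O(A_k/d_k^2)$, which is summable. In $m_k$, the derivatives that fall on $\tau_k$, $\chi_k$ or $\chi_{k+1}$ are $O(4^ka_k/A_{k+1})=O(2^{-k})$. The derivative that falls on $\pi_{k+1}$ is $O(8^k/w_{k+1})$, and it vanishes outside the set
$$\{\kappa_{k+1}(u_{k+1}/A_{k+1})=1,\ \dist(y_{k+1}/a_{k+1},\Z)\le w_{k+1}\}.$$
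This set has $\nu$-measure $O(e^{-\lambda_{k+1}})$. In case (b) this follows from the definition of $\theta_{k+1}$. In case (a) it holds because $\dist(v_{k+1}/a_{k+1},\Z)\le w_{k+1}e^{-\lambda_{k+1}}$ on the set. Finally, the derivatives of the second term in \eqref{by} are $O(8^k\lambda_k)$ and vanish outside a set of measure $O(w_k)$. For every $q<\infty$,
$$\sum_k8^k\bigl(w_{k+1}^{-1}e^{-\lambda_{k+1}/q}+\lambda_kw_k^{1/q}\bigr)<\infty ,$$
which completes the proof.
\end{proof}

\section{Existence and uniqueness of the associated flows}

Following \cite{AF,KR}, we call a measurable map $X:[0,T]\times\R^\infty\to\R^\infty$ an \emph{$L^{p^*}$-regular flow} if it has two properties. For $\nu$-almost every $x$, the function $\|b(X_t(x))\|$ is integrable in $t$ and $X_t(x)=x+\int_0^tb(X_s(x))ds$. The measures $\nu\circ X_t^{-1}$ have densities that are bounded in $L^{p^*}(\nu)$.

\begin{theorem}\label{flow}
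Let $\nu$ and $b$ be as in Theorem \ref{prod} or Theorem \ref{gibbs}, and let $\exp(\varepsilon(\dv_\nu b)_-)\in L^1(\nu)$. Then $b$ has an $L^{p^*}$-regular flow on $[0,\varepsilon\log p]$, and it is unique up to a $\nu$-null set.
\end{theorem}

\begin{proof}
Let $(X_t)$ be a random integral curve of $b$ whose laws have densities bounded in $L^{p^*}(\nu)$. Fix $t$ and a Borel set $B$. Put $\sigma=1$ if $X_t\in B$, and $\sigma=-1$ otherwise. The densities of the signed measures $\E[\sigma;X_s\in\cdot\,]$ solve \eqref{eq}. At $s=t$ the $L^1$-norm is $1$, so by (R) it is also $1$ at $s=0$. This means that $|\E(\sigma|X_0)|=1$ almost surely. Using rational $t$ and a countable base of sets $B$, we conclude that the whole curve is a function of $X_0$.

Applied to a fair mixture of two flows, this proves uniqueness.

For existence, take the solution of Theorem \ref{exist} with $\rho_0=1$ and $q=\infty$. We use the superposition principle in $\R^\infty$ \cite[Theorem 7.1]{AT}: a probability solution with $\int_0^T\!\int|b_i|\rho_t\,d\nu\,dt<\infty$ for all $i$ is the family of laws of a random integral curve of $b$. By the first paragraph this curve is a function of its starting point. Since $\|b\|\in L^p(\nu)$, it is an $L^{p^*}$-regular flow.
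\end{proof}

\end{document}
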